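\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{A note on involutory Hopf algebras and Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is a noetherian Hopf algebra in characteristic zero whose antipode is an involution necessarily semiprime and of finite global dimension?
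We prove semiprimeness for all pointed Hopf algebras, noetherian or not.
We also bound the global dimension by the Gelfand--Kirillov dimension whenever the coradical is a commutative or cocommutative Hopf subalgebra.
The main step is a structure theorem for Nichols algebras of polynomial growth, valid over arbitrary groups.
The question remains open in full generality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero.
A Hopf algebra $H$ over $k$ is \emph{involutory} if its antipode satisfies $S^2=\id$.
In finite dimension this condition is equivalent to semisimplicity, by the work of Larson and Radford~\cite{Lar71,LR88}.
Their work suggests the following implication, whose study goes back to Wu and Zhang~\cite{WZ02} (see also Brown's survey~\cite{Bro07}):
\begin{equation}\label{eq:question}
H\text{ noetherian and involutory}\quad\overset{?}{\Longrightarrow}\quad H\text{ semiprime and }\gldim H<\infty .
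\end{equation}
For commutative $H$ this is Cartier's theorem on the smoothness of algebraic groups.
Wu and Zhang proved it when $H$ is a finite module over an affine centre.
Outside the setting of polynomial identities, the conclusion is classical for cocommutative Hopf algebras of finite Gelfand--Kirillov dimension, and Zhuang~\cite{Zhu13} obtained it for connected ones of finite Gelfand--Kirillov dimension.
Both of these classes consist of pointed Hopf algebras.
Our first result settles the first half of~\eqref{eq:question} for all pointed Hopf algebras, with no finiteness assumption (see Theorem~\ref{semiprime}).

\begin{ThmIntro}\label{ThmA}
Every pointed involutory Hopf algebra is semiprime.
It is prime if its group of group-like elements has no non-trivial finite normal subgroup.
\end{ThmIntro}

For the second half we need polynomial growth, but we can allow a larger class of coradicals (see Theorem~\ref{regular}).

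\begin{ThmIntro}\label{ThmB}
Let $H$ be a noetherian or affine involutory Hopf algebra with $\GK H<\infty$.
Assume that $H$ is pointed, or that its coradical is a commutative Hopf subalgebra.
Then
\[
\gldim H\leq\GK H .
\]
\end{ThmIntro}

\noindent In particular, \eqref{eq:question} holds for pointed Hopf algebras of finite Gelfand--Kirillov dimension.
We do not prove~\eqref{eq:question} in general; Remark~\ref{remaining} describes what is missing.

Both theorems are proved by passing to the coradical filtration.
For a pointed Hopf algebra with group $\Gamma$, this produces a Yetter--Drinfeld module $V=\bigoplus_{g\in\Gamma}V_g$ and an algebra lying between the Nichols algebra and the quantum shuffle algebra of $V$.
We call such an algebra post-Nichols.
If $S^2=\id$ then each $g$ acts trivially on $V_g$, and we say that $V$ is \emph{untwisted}.
Theorem~\ref{ThmB} is deduced from the following statement (see Theorem~\ref{structure}).

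\begin{ThmIntro}\label{ThmC}
Let $V$ be an untwisted Yetter--Drinfeld module over a group, and let $R$ be a post-Nichols algebra of $V$ with $\GK R<\infty$.
Then $V$ is finite-dimensional, the elements $g$ with $V_g\neq0$ commute with each other, and $R$ is a noetherian domain with $\gldim R\leq\GK R$.
\end{ThmIntro}

Over abelian groups, the growth of Nichols algebras has been studied in depth by Rosso~\cite{Ros98} and by Andruskiewitsch, Angiono and Heckenberger~\cite{AAH21}.
We use their growth estimate in rank two and their method of degenerating to a diagonal braiding.
The step which we believe to be new is Lemma~\ref{hanoi}, which rules out non-commuting degrees by a recursion resembling the Tower of Hanoi.

\section{Semiprimeness of pointed Hopf algebras}

Let $K$ be a Hopf algebra with bijective antipode, and let $V$ be a left Yetter--Drinfeld module over $K$, with braiding $c(v\otimes w)=v_{(-1)}\cdot w\otimes v_{(0)}$.
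The \emph{quantum shuffle algebra} $\Sh(V)=\bigoplus_{n\geq0}V^{\otimes n}$ is a connected graded Hopf algebra in the category of Yetter--Drinfeld modules~\cite{Ros98,HS20}.
Its coproduct $a\mapsto a^{(1)}\otimes a^{(2)}$ is deconcatenation.
Its product is the sum of all shuffles, formed using $c$, and so depends only on $(V,c)$.
The two are related by
\begin{equation}\label{eq:bialgebra}
\Delta(ab)=a^{(1)}\bigl(a^{(2)}{}_{(-1)}\cdot b^{(1)}\bigr)\otimes a^{(2)}{}_{(0)}\,b^{(2)} .
\end{equation}
By a \emph{post-Nichols algebra} of $V$ we mean a graded subspace of $\Sh(V)$ which contains $V$ and is both a subalgebra and a subcoalgebra.
The smallest one is the \emph{Nichols algebra} $\cB(V)$, the subalgebra generated by $V$.

\begin{Def}
The module $V$ is \emph{untwisted} if $S(v_{(-1)})\cdot v_{(0)}=v$ for all $v\in V$.
For $K=k\Gamma$ this means that $g\cdot v=v$ for all $g\in\Gamma$ and $v\in V_g$.
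The property passes to subquotients and direct sums.
\end{Def}

\begin{Rem}[The diagram]\label{diagram}
Suppose that the coradical $K$ of a Hopf algebra $H$ is a Hopf subalgebra.
The graded Hopf algebra associated with the coradical filtration is then a bosonization
\[
\gr H=R\#K .
\]
Here $R$, the \emph{diagram} of $H$, is a connected graded braided Hopf algebra whose space of primitive elements is $V:=R_1$.
The iterated coproducts $R_n\to V^{\otimes n}$ are therefore injective, and they identify $R$ with a post-Nichols algebra of $V$.
See~\cite{AS02,HS20} for these facts.
\end{Rem}

\begin{Lem}\label{untwisted}
If $H$ is involutory then the module $V$ of Remark~\ref{diagram} is untwisted.
\end{Lem}
\begin{proof}
The Hopf algebra $\gr H$ is involutory too.
In it, $v\in V$ has coproduct $v\otimes1+v_{(-1)}\otimes v_{(0)}$, so that $S(v)=-S(v_{(-1)})v_{(0)}$.
Hence
\[
v=S^2(v)=S(v_{(-1)})\,v_{(0)}\,S^2(v_{(-2)})=S(v_{(-1)})\cdot v_{(0)} .\qedhere
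\]
\end{proof}

Our aim in this section is the following result, which contains Theorem~\ref{ThmA}.

\begin{Thm}\label{semiprime}
Let $\Gamma$ be a group.
\begin{enumerate}
\item If $V$ is an untwisted Yetter--Drinfeld module over $k\Gamma$ then $\Sh(V)$ is a domain.
\item A pointed involutory Hopf algebra $H$ with coradical $k\Gamma$ is semiprime.
It is prime if $\Gamma$ has no non-trivial finite normal subgroup.
\end{enumerate}
\end{Thm}

The proof uses skew derivations.
Let $B$ be a connected graded algebra and $g$ a graded automorphism of $B$.
A linear map $\partial\colon B\to B$ of degree $-1$ will be called a \emph{commuting $g$-derivation} if
\[
\partial(ab)=a\,\partial(b)+\partial(a)\,g(b)\qquad\text{and}\qquad\partial g=g\partial .
\]
This is the case $q=1$ of the $q$-skew derivations of~\cite{Goo92}.
The operators $\id\otimes\partial$ and $\partial\otimes g$ then commute, and the binomial theorem gives
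\begin{equation}\label{eq:leibniz}
\partial^n(ab)=\sum_{i=0}^n\binom ni\,\partial^i(a)\,g^i\partial^{n-i}(b) .
\end{equation}

Let $V$ be a Yetter--Drinfeld module over $k\Gamma$.
We write $X$ for the set of non-zero linear forms $\xi$ on $V$ which vanish on all components but one.
If that component is $V_g$, we put $|\xi|=g$.
The group $\Gamma$ acts on $X$ by $(\gamma\xi)(v)=\xi(\gamma^{-1}\cdot v)$, and $|\gamma\xi|=\gamma|\xi|\gamma^{-1}$.
For $\xi\in X$ we define an operator on $\Sh(V)$ by
\[
\partial_\xi(v_1\otimes\dots\otimes v_n)=\xi(v_n)\,v_1\otimes\dots\otimes v_{n-1},\qquad\partial_\xi(1)=0 .
\]

\begin{Lem}\label{derivations}
If $V$ is untwisted then $\partial_\xi$ is a commuting $|\xi|$-derivation of $\Sh(V)$.
Only the scalars are killed by all the $\partial_\xi$.
\end{Lem}
\begin{proof}
The product rule follows by applying $\id\otimes\xi$ to~\eqref{eq:bialgebra}.
We have $\gamma\partial_\xi=\partial_{\gamma\xi}\gamma$ for all $\gamma\in\Gamma$.
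As $V$ is untwisted, the element $g=|\xi|$ fixes $\xi$, so $g\partial_\xi=\partial_\xi g$.
The last assertion holds because the forms in $X$ separate the points of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semiprime}]
(1) If $\Sh(V)$ is not a domain, choose non-zero homogeneous elements $a,b$ with $ab=0$ and with $\deg a+\deg b$ minimal.
Then $\deg a>0$, so $\partial_\xi a\neq0$ for some $\xi\in X$.
Let $g=|\xi|$, and let $i\geq1$ and $j\geq0$ be maximal with $\partial_\xi^ia\neq0$ and $\partial_\xi^jb\neq0$.
By~\eqref{eq:leibniz},
\[
0=\partial_\xi^{i+j}(ab)=\binom{i+j}{i}\,\partial_\xi^i(a)\,g^i\partial_\xi^j(b) .
\]
The binomial coefficient is non-zero in $k$, so this contradicts minimality.

(2) By Lemma~\ref{untwisted} and (1), the diagram $R$ of $H$ is a domain.
Now $\gr H=R\#k\Gamma$ is a skew group ring.
By theorems of Montgomery and Passman~\cite{MP78} (see also~\cite{Pas89}), a crossed product of a prime ring of characteristic zero by any group is semiprime, and it is prime if the group has no non-trivial finite normal subgroup.
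Both properties pass from $\gr H$ to $H$, since $\gr I\neq0$ for every non-zero ideal $I$, and $(\gr I)(\gr J)\subset\gr(IJ)$.
\end{proof}

\begin{Rem}[Strings]
Applying a skew derivation as many times as possible is a familiar device in the theory of quantum groups, where it underlies the string parametrizations of~\cite{BZ93}.
The argument above does not require $\Gamma$ to be abelian or to act locally finitely.
\end{Rem}

\section{Growth of Nichols algebras}

In this section we prove Theorem~\ref{ThmC} in the following form.
For a Yetter--Drinfeld module $V$ over a group $\Gamma$ we put $\supp V=\{g\in\Gamma\mid V_g\neq0\}$.

\begin{Thm}\label{structure}
Let $V$ be an untwisted Yetter--Drinfeld module over $k\Gamma$, and let $R$ be a post-Nichols algebra of $V$ with $n:=\GK R<\infty$.
Then $n$ is an integer, $\dim V\leq n$, the elements of $\supp V$ commute, and $R$ is a noetherian domain with $\gldim R\leq n$.
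\end{Thm}

We begin with three lower bounds on growth.
The first holds in any connected graded algebra $B$.

\begin{Lem}\label{monomials}
Let $x_1,\dots,x_m\in B_1$, and for each $i$ let $\partial_i$ be a commuting $g_i$-derivation of $B$ with $\partial_i(x_j)=\delta_{ij}$.
Then the monomials $x_1^{a_1}\cdots x_m^{a_m}$ are linearly independent.
In particular, $\dim V\leq\GK\cB(V)$ for every untwisted Yetter--Drinfeld module $V$ over a group.
\end{Lem}
\begin{proof}
Let $u$ lie in the subalgebra generated by $x_1,\dots,x_{m-1}$.
Then $\partial_mu=0$, so $\partial_m^a(ux_m^b)=u\,\partial_m^a(x_m^b)$.
This vanishes for $b<a$, and it equals $a!\,u$ for $b=a$, by~\eqref{eq:leibniz}.
Hence a relation $\sum_bu_bx_m^b=0$ with coefficients in that subalgebra forces all $u_b$ to vanish.
The first claim follows by induction on $m$.

For the second, take the $x_i$ from a homogeneous basis of $V$, and apply Lemma~\ref{derivations} to the coordinate forms.
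\end{proof}

From now on, $\NN^m$ is ordered lexicographically, starting with the \emph{last} coordinate.
Thus $\beta<\alpha$ if $\beta_j<\alpha_j$ at the largest index $j$ where the two differ.
This order is compatible with addition, and the standard basis satisfies $e_1<\dots<e_m$.

\begin{Lem}\label{hanoi}
Let $V$ be a finite-dimensional untwisted Yetter--Drinfeld module over $k\Gamma$.
If $\supp V$ contains two elements which do not commute then $\GK\cB(V)=\infty$.
\end{Lem}
\begin{proof}
We fix $m\geq1$ and show that $\GK\cB(V)\geq m$.

\emph{Step 1: a module.}
The following construction is modelled on Feigin's homomorphisms for quantum groups~\cite{Ber96}.
For $\xi\in X$, formula~\eqref{eq:leibniz} shows that
\[
\pi_\xi\colon\Sh(V)\to k[t],\qquad\pi_\xi(a)=\sum_{j\geq0}\varepsilon(\partial_\xi^ja)\,\frac{t^j}{j!}
\]
is a homomorphism of algebras.
It satisfies $\pi_\xi(v)=\xi(v)t$ for $v\in V$, and $\pi_{\gamma\xi}(\gamma\cdot a)=\pi_\xi(a)$.
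The free $k[t]$-module $M$ with basis $\{[\xi]\mid\xi\in X\}$ is therefore a module over the Hopf algebra $\Sh(V)\#k\Gamma$, with
\[
a\cdot[\xi]=\pi_\xi(a)[\xi],\qquad\gamma\cdot[\xi]=[\gamma\xi] .
\]
On the tensor power $M^{\otimes m}$, taken over $k$, an element $v\in V_g$ acts as
\[
\sum_{i=1}^mg^{\otimes(i-1)}\otimes v\otimes1^{\otimes(m-i)} .
\]

Alternating between the two given elements of $\supp V$, choose $\xi_1,\dots,\xi_m\in X$ whose degrees $g_i=|\xi_i|$ satisfy $g_ig_{i+1}\neq g_{i+1}g_i$ for all $i<m$.
For $\alpha\in\NN^m$ put
\[
\xi_i^\alpha=g_m^{\alpha_m}\cdots g_{i+1}^{\alpha_{i+1}}\xi_i,\qquad
c_i(\alpha)=|\xi_i^\alpha|,\qquad
f_\alpha=t^{\alpha_1}[\xi_1^\alpha]\otimes\dots\otimes t^{\alpha_m}[\xi_m^\alpha] .
\]
The $f_\alpha$ are linearly independent.
We have $c_i(\alpha)=pg_ip^{-1}$ with $p=g_m^{\alpha_m}\cdots g_{i+1}^{\alpha_{i+1}}$.
Consequently $\xi_l^{\alpha+e_i}=c_i(\alpha)\xi_l^\alpha$ for $l<i$, whereas $\xi_l^{\alpha+e_i}=\xi_l^\alpha$ for $l\geq i$.
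Since $\xi_i^\alpha$ vanishes on $V_g$ unless $g=c_i(\alpha)$, we obtain
\begin{equation}\label{eq:action}
v\cdot f_\alpha=\sum_{i=1}^m\xi_i^\alpha(v)\,f_{\alpha+e_i}\qquad(v\in V).
\end{equation}

We think of $c_i=c_i(\alpha)$ as the colour of the site $i$.
It depends only on $\alpha_{i+1},\dots,\alpha_m$.
Passing from $\alpha$ to $\alpha+e_j$ will be called a \emph{move at $j$}.
Such a move conjugates $c_1,\dots,c_j$ simultaneously by $c_j$, and it leaves $c_j,\dots,c_m$ unchanged.
In particular,\begin{equation}\label{eq:neighbours}
\text{for every $\alpha$, the colours of neighbouring sites do not commute.}
\end{equation}
We call the site $i$ \emph{exposed} if $c_l\neq c_i$ for all $l>i$.
A move is \emph{legal} if it is made at an exposed site.

\emph{Step 2: legal moves are realized on leading terms.}
An element of $M^{\otimes m}$ has \emph{leading exponent} $\alpha$ if it is a non-zero multiple of $f_\alpha$ plus a combination of the $f_\beta$ with $\beta<\alpha$.
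Let $w$ be such an element, and suppose that $i$ is exposed at $\alpha$.
Choose $v\in V_{c_i(\alpha)}$ with $\xi_i^\alpha(v)\neq0$.
We claim that $v\cdot w$ has leading exponent $\alpha+e_i$.

The element $f_{\alpha+e_i}$ occurs in $v\cdot f_\alpha$ by~\eqref{eq:action}.
It remains to see that $\beta+e_l<\alpha+e_i$ whenever $\beta\leq\alpha$, $\xi_l^\beta(v)\neq0$ and $(\beta,l)\neq(\alpha,i)$.
This is clear if $l\leq i$.
If $l>i$ then $c_l(\beta)=c_i(\alpha)\neq c_l(\alpha)$.
So $\beta$ and $\alpha$ differ at some index larger than $l$, and $\beta+e_l<\alpha$.
This proves the claim.

Thus, if $\alpha$ can be reached from $0$ by $L$ legal moves, there is a product $u$ of $L$ elements of $V$ such that $u\cdot f_0$ has leading exponent $\alpha$.

\emph{Step 3: from any position, the site $i$ can be exposed by fewer than $2^{m-i}$ legal moves, all made at sites larger than $i$.}
We use descending induction on $i$.
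The site $m$ is always exposed.
For $i<m$ we have $c_{i+1}\neq c_i$ by~\eqref{eq:neighbours}, and we treat the sites $l=i+2,\dots,m$ in turn.

Suppose that $c_{i+1},\dots,c_{l-1}$ all differ from $c_i$, but that $c_l=c_i$.
By induction, we can expose $l-1$ using fewer than $2^{m-l+1}$ legal moves at sites $\geq l$.
These conjugate $c_1,\dots,c_l$ simultaneously, so our supposition remains in force.
Now make one move at $l-1$.
The colours $c_i,\dots,c_{l-1}$ are conjugated simultaneously, so the inequalities among them persist.
The colour $c_l$ is unchanged, while the new colour of $i$ is $c_{l-1}c_lc_{l-1}^{-1}$.
This differs from $c_l$ by~\eqref{eq:neighbours}.

After the site $m$ has been treated, $i$ is exposed.
We have used at most $\sum_{l=i+2}^m2^{m-l+1}<2^{m-i}$ moves.

\emph{Step 4: counting.}
Let $N\geq1$ and $\nu\in\{0,\dots,N-1\}^m$.
Start from $0$, and for $i=1,\dots,m$ expose the site $i$ as in Step~3 and then make $2^m\nu_i$ moves at $i$.
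These moves are legal, because a move at $i$ leaves $i$ exposed.
We arrive at $2^m\nu+\delta$, where $\delta\in\NN^m$ has coordinate sum less than $2^m$.
Different $\nu$ therefore lead to different exponents.
By Step~2, the algebra $\cB(V)$ contains $N^m$ linearly independent products of at most $2^m(mN+1)$ elements of $V$.
Hence $\GK\cB(V)\geq m$.
\end{proof}

The third estimate is known~\cite{Ros98,AAH21}.
We include the short proof.

\begin{Lem}\label{diagonal}
Let $V$ be an untwisted Yetter--Drinfeld module over an abelian group, with a basis of homogeneous eigenvectors.
Let $x\in V_g$ and $y\in V_h$ be two members of this basis, with $g\cdot y=\lambda y$ and $h\cdot x=\mu x$.
If $\lambda\mu\neq1$ then $\GK\cB(V)=\infty$.
\end{Lem}
\begin{proof}
Let $\partial_x$ and $\partial_y$ be the derivations attached to the two coordinate forms.
Put $z_0=y$ and $z_j=xz_{j-1}-\lambda z_{j-1}x$.
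These are eigenvectors of $g$ and $h$, and $g\cdot z_j=\lambda z_j$.
Induction gives
\[
\partial_xz_j=0,\qquad\partial_yz_j=(1-\lambda\mu)^jx^j .
\]
For a finite set $I=\{j_1<\dots<j_l\}$ put $z_I=z_{j_1}\cdots z_{j_l}$.
If $I\subset\{0,\dots,N\}$, the formulas show that $\partial_x^N\partial_yz_I$ is a non-zero multiple of $z_{I\setminus\{N\}}$ when $N\in I$, and is zero otherwise.
By induction on $N$, the $z_I$ are linearly independent.
For fixed $l$ we thus find $\binom{N+1}{l}$ independent polynomials in $x,y$ of degree at most $l(N+1)$.
So $\GK\cB(V)\geq l$ for all $l$.
\end{proof}

We also need to degenerate the braiding, as in~\cite{AAH21}.
Here $K$ may be any Hopf algebra with bijective antipode.

\begin{Lem}\label{degeneration}
Let $V$ be a finite-dimensional Yetter--Drinfeld module over $K$, with a filtration $0=V^0\subset\dots\subset V^r=V$ by Yetter--Drinfeld submodules.
Put $\bar V=\bigoplus_iV^i/V^{i-1}$.
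For every post-Nichols algebra $R$ of $V$ there is a post-Nichols algebra $\bar R$ of $\bar V$ with the following properties.
\begin{enumerate}
\item It is homogeneous for the $\NN^r$-grading of $\Sh(\bar V)$ in which $V^i/V^{i-1}$ has degree $e_i$, and $\dim\bar R_j=\dim R_j$ for all $j$.
\item $\GK\bar R\leq\GK R$ and $\gldim R\leq\gldim\bar R$.
\item If $\bar R$ is noetherian then so is $R$.
\end{enumerate}
\end{Lem}
\begin{proof}
A linear splitting of the filtration identifies $\Sh(V)$ with $\Sh(\bar V)$ as coalgebras.
The braiding maps $V^i\otimes V^j$ into $V^j\otimes V^i$.
So the product in $\Sh(V)$ of elements of multidegrees $\alpha$ and $\beta$ equals their product in $\Sh(\bar V)$, up to terms of multidegree less than $\alpha+\beta$.

Let $\bar R$ be spanned by the top multihomogeneous components of the homogeneous elements of $R$.
It is a subalgebra of $\Sh(\bar V)$ by what was just said.
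It is a subcoalgebra because deconcatenation preserves the total multidegree.
Moreover, $\bar R$ is the graded algebra associated with a filtration of $R$ which is finite on each of the finite-dimensional spaces $R_j$.
This gives~(1).

A finite-dimensional subspace of $\bar R$ lies in $\gr U$ for some finite-dimensional graded subspace $U\subset R$, and $(\gr U)^N\subset\gr(U^N)$.
Hence $\GK\bar R\leq\GK R$.
The bar complex of $R$ is finitely filtered in each internal degree, and the associated graded complex is the bar complex of $\bar R$.
Thus $\Tor^R_i(k,k)$ vanishes whenever $\Tor^{\bar R}_i(k,k)$ does.
These groups determine the global dimension of a connected graded algebra, which proves~(2).

Finally, a strictly increasing chain of graded one-sided ideals of $R$ induces one in $\bar R$.
Noetherianity of an $\NN$-graded algebra can be tested on graded ideals, so (3) follows.
\end{proof}

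\begin{proof}[Proof of Theorem~\ref{structure}]
The algebra $R$ is a domain by Theorem~\ref{semiprime}.
As $\cB(V)\subset R$, Lemma~\ref{monomials} gives $\dim V\leq n$.
By Lemma~\ref{hanoi}, the group $\Gamma_0$ generated by $\supp V$ is abelian.
We regard $V$ as a Yetter--Drinfeld module over $\Gamma_0$, which does not change the braiding.

The group $\Gamma_0$ preserves each $V_g$ and acts on it by commuting operators.
Hence $V$ has a filtration by Yetter--Drinfeld submodules with one-dimensional quotients.
Let $\bar R\subset\Sh(\bar V)$ be given by Lemma~\ref{degeneration}.
In a basis $x_1,\dots,x_r$ of $\bar V$ adapted to the grading we have $c(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i$.
Since $\bar V$ is untwisted, $q_{ii}=1$.
Since $\GK\cB(\bar V)\leq\GK\bar R\leq n$, Lemma~\ref{diagonal} gives $q_{ij}q_{ji}=1$.

Let $\chi$ be the bicharacter of $\ZZ^r$ with $\chi(e_i,e_j)=q_{ij}$.
Define another bicharacter by $\sigma(e_i,e_j)=q_{ij}$ for $i>j$ and $\sigma(e_i,e_j)=1$ for $i\leq j$.
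Then $\chi(\alpha,\beta)=\sigma(\alpha,\beta)\sigma(\beta,\alpha)^{-1}$.
As in~\cite{Sch79}, twisting by $\sigma$ identifies $\ZZ^r$-graded vector spaces braided by $\chi$ with $\ZZ^r$-graded vector spaces braided by the flip.
It turns $\Sh(\bar V)$ into an ordinary shuffle algebra.
It therefore turns $\bar R$ into an ordinary commutative connected graded Hopf algebra, whose product on elements of multidegrees $\alpha,\beta$ is $\sigma(\alpha,\beta)^{-1}ab$.
In characteristic zero, such a Hopf algebra is a polynomial ring on any homogeneous lift of a basis of its indecomposables, by the theorem of Hopf and Leray~\cite{MM65}.

Twisting back, we find multihomogeneous generators $y_1,y_2,\dots$ of $\bar R$ which commute up to non-zero scalars and whose ordered monomials form a basis.
Their number $s$ satisfies $s\leq\GK\bar R\leq n$.
So $\bar R$ is a quantum affine space; it is noetherian of global dimension $s$.
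By Lemma~\ref{degeneration}, $R$ is noetherian with $\gldim R\leq s$.
In particular $R$ is finitely generated.
As it has the same Hilbert series as $\bar R$, we conclude that $n=s$.
\end{proof}

\begin{Rem}[Quandles]
Let $C$ be a finite union of finite conjugacy classes in a group, and equip $V=kC$ with the braiding $c(x\otimes y)=xyx^{-1}\otimes x$.
This module is untwisted.
By Lemma~\ref{hanoi}, its Nichols algebra has finite Gelfand--Kirillov dimension only if the elements of $C$ commute, in which case it is a polynomial ring.
\end{Rem}

\section{Regularity of involutory Hopf algebras}

We now return to Hopf algebras and prove Theorem~\ref{ThmB}.

\begin{Thm}\label{regular}
Let $H$ be an involutory Hopf algebra with $\GK H<\infty$, which is noetherian or affine.
Assume that its coradical $K$ is a group algebra or a commutative Hopf subalgebra.
Then
\[
\gldim H\leq\GK R+\gldim K\leq\GK H ,
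\]
where $R$ is the diagram of $H$.
If $H$ is pointed, it is moreover noetherian and semiprime.
\end{Thm}

The case of a commutative coradical requires the following variant of Theorem~\ref{structure}.

\begin{Prop}\label{commutative}
Let $G$ be an affine algebraic group and $V$ an untwisted Yetter--Drinfeld module over $K=\cO(G)$.
If $R$ is a post-Nichols algebra of $V$ with $n:=\GK R<\infty$, then $R$ is noetherian and $\gldim R\leq n$.
\end{Prop}
\begin{proof}
The coaction defines a right action $v\cdot g=v_{(-1)}(g)\,v_{(0)}$ of $G(k)$ on $V$.
The Yetter--Drinfeld condition says that $V$ is an $\cO(G)$-module which is equivariant for conjugation.
As $G$ is reduced, the subcomodules of $V$ are the subspaces stable under $G(k)$.

Suppose first that $V$ is finite-dimensional.
The radical $\mathfrak a\subset K$ of its annihilator is stable under conjugation.
So the $\mathfrak a^iV$ form a finite filtration by Yetter--Drinfeld submodules.
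Its associated graded module decomposes as $\bar V=\bigoplus_{g\in G(k)}\bar V_g$, where $K$ acts on $\bar V_g$ by evaluation at $g$.
For $w\in\bar V_g$ we have
\[
c(v\otimes w)=w\otimes v\cdot g\qquad\text{and}\qquad w\cdot g=w,
\]
the latter because $\bar V$ is untwisted.
After conjugation by the flip, $c$ is thus the braiding of an untwisted Yetter--Drinfeld module over the group $G(k)^{\mathrm{op}}$.
Reversing the order of tensor factors is an anti-isomorphism between the two quantum shuffle algebras, both as algebras and as coalgebras.
Theorem~\ref{structure} therefore applies to the opposite of the algebra $\bar R$ of Lemma~\ref{degeneration}.
It follows that $R$ is noetherian with $\gldim R\leq n$, and that $\dim V\leq n$.

It remains to show that $V$ is always finite-dimensional.
It is the filtered union of the Yetter--Drinfeld submodules $V'=K\cdot W$, where $W$ runs through the finite-dimensional subcomodules.
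We have $\cB(V')\subset R$.
If $V'$ is finite-dimensional, the previous paragraph applied to $\cB(V')$ gives $\dim V'\leq n$.
So it suffices to exclude that some $V'$ is infinite-dimensional.

In that case, the finitely generated $K$-module $V'$ has infinite support.
For any $m$ we can then find distinct points $g_1,\dots,g_m\in G(k)$ and non-zero linear forms $\xi_i$ on $V'$ with $\xi_i(f\cdot v)=f(g_i)\xi_i(v)$ for all $f\in K$.
The $\xi_i$ are linearly independent, so there are $x_j\in V'$ with $\xi_i(x_j)=\delta_{ij}$.
Applying $\xi_i$ to $S(v_{(-1)})\cdot v_{(0)}=v$ shows that $\xi_i$ is invariant under $g_i$.

Let $\partial_i$ be the operator on $\Sh(V')$ which applies $\xi_i$ to the first tensor factor.
It commutes with the action of $g_i$, and~\eqref{eq:bialgebra} gives
\[
\partial_i(ab)=\partial_i(a)\,b+(a\cdot g_i)\,\partial_i(b) .
\]
In other words, $\partial_i$ is a commuting $g_i$-derivation of the opposite algebra of $\Sh(V')$.
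Lemma~\ref{monomials} yields $n\geq\GK\cB(V')\geq m$, which is absurd for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
We first check that $K$ is affine.
If $H$ is affine, it is generated by a finite-dimensional subcoalgebra $C$, and then $K$ is generated by the coradical of $C$~\cite[Chapter~5]{Mon93}.
If $H$ is noetherian then so is $K$, because $\gr H$, and hence $H$, is a free $K$-module.
A group with noetherian group algebra is finitely generated, and a commutative noetherian Hopf algebra is affine~\cite{Mol75}.

Next,
\begin{equation}\label{eq:coradical}
\gldim K\leq\GK K<\infty .
\end{equation}
For $K=\cO(G)$, both numbers equal $\dim G$.
For $K=k\Gamma$, the finitely generated group $\Gamma$ has polynomial growth, so it is virtually nilpotent by Gromov's theorem~\cite{Gro81}.
In characteristic zero, $\gldim k\Gamma$ is then the Hirsch length of $\Gamma$, which is at most its degree of growth~\cite[Chapter~11]{KL00}.

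We have $n:=\GK R\leq\GK\gr H\leq\GK H$ by~\cite[Lemma~6.5]{KL00}.
By Lemma~\ref{untwisted}, either Theorem~\ref{structure} or Proposition~\ref{commutative} applies to $R$.
Thus $R$ is noetherian and $\gldim R\leq n$.
Their proofs also show that $R$ has the Hilbert series of a polynomial ring on finitely many generators of positive degree.
Being finitely generated, $R$ therefore has a finite-dimensional generating subspace $U\ni1$ with $\dim U^N\geq\kappa N^n$ for some $\kappa>0$.
If $W\ni1$ is a finite-dimensional generating subspace of $K$ then $U^N\otimes W^N$ embeds in $(U+W)^{2N}\subset R\#K$.
Consequently,
\begin{equation}\label{eq:growth}
n+\GK K\leq\GK\gr H\leq\GK H .
\end{equation}

The global dimension of a non-negatively filtered algebra is at most that of its associated graded algebra~\cite[7.6.18]{MR01}.
The global dimension of a smash product is at most the sum of the global dimensions of the two factors~\cite{LL95}.
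Hence
\[
\gldim H\leq\gldim(R\#K)\leq n+\gldim K ,
\]
and the right-hand side is at most $\GK H$ by~\eqref{eq:coradical} and~\eqref{eq:growth}.

If $H$ is pointed then $\gr H$ is the skew group ring of a polycyclic-by-finite group over a noetherian ring.
So $\gr H$ and $H$ are noetherian~\cite[1.5.12, 1.6.9]{MR01}.
Semiprimeness was proved in Theorem~\ref{semiprime}.
\end{proof}

\begin{Rem}[On the hypotheses]
Sweedler's four-dimensional Hopf algebra is pointed and satisfies $S^4=\id$, but it is not semiprime and has infinite global dimension.
The group algebra of a cyclic group of order $p$ in characteristic $p$ is pointed and involutory, and it has the same two defects.
The enveloping algebra of the Witt algebra is affine, pointed and involutory, and it has infinite global dimension.
So the growth condition cannot be dropped from the affine case of Theorem~\ref{regular}.
\end{Rem}

With no assumption on the coradical or on growth, we can prove only a weak form of semiprimeness.
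The argument is the classical one which splits the trivial module off the endomorphisms of a module of non-zero dimension (cf.~\cite{Lar71,WZ02}).

\begin{Prop}\label{hopf-ideals}
A noetherian involutory Hopf algebra has no non-zero nilpotent Hopf ideal.
\end{Prop}
\begin{proof}
Let $I$ be a nilpotent Hopf ideal.
Then $A=\bigoplus_jI^j/I^{j+1}$ is an involutory graded Hopf algebra.
It is a bosonization $A=B\#A_0$ with $B$ connected graded~\cite{AS02}.
Since $A$ is finitely generated over $A_0$, the algebra $B$ is finite-dimensional.
So is the $A$-module $M=A\otimes_{A_0}k\cong B$.

As $S^2=\id$, the trace $M\otimes M^*\to k$ is $A$-linear.
Its composite with the coevaluation is $\dim M\neq0$.
So $k$ is a direct summand of the induced module $M\otimes M^*\cong A\otimes_{A_0}M^*$, and it is therefore projective relative to $A_0$.
The augmentation $M\to k$ splits over $A_0$, hence over $A$.
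Thus $B$ contains an element with constant term $1$ which is annihilated by all elements of positive degree.
Such an element is invertible, so $B=k$.
This means that $I=I^2$, whence $I=0$.
\end{proof}

\begin{Rem}[What remains open]\label{remaining}
\leavevmode
\begin{enumerate}
\item By Proposition~\ref{hopf-ideals}, the first half of~\eqref{eq:question} is equivalent to the statement that the nilradical is a Hopf ideal.
We cannot prove this beyond the pointed case.
\item For pointed Hopf algebras of infinite Gelfand--Kirillov dimension, the proof of Theorem~\ref{regular} still gives $\gldim H\leq\GK R+\gldim k\Gamma$.
This is finite if, for instance, the diagram has polynomial growth and $\Gamma$ is polycyclic-by-finite.
Removing the growth condition altogether would require showing that all noetherian group algebras and enveloping algebras in characteristic zero have finite global dimension.
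Our method gives no information on that question.
\end{enumerate}
\end{Rem}

\end{document}
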